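\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Ha}{\mathbb H}
\newcommand{\oD}{\overline{\mathbb D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of slice rigidity]{A short proof of slice rigidity for
complex geodesics through a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bracci, Kosi\'nski and Zwonek proved that a holomorphic map between smooth
bounded strongly linearly convex domains of $\C^n$ is a biholomorphism if it
sends to complex geodesics all the complex geodesics through a given interior
or boundary point. We give a short proof of this theorem. The map acts on the
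directions of these geodesics. At a boundary point, Montel's theorem and an
average over circles show that this action is an invertible affine map. The
proof also covers boundaries of class $C^3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $D,G\subset\C^n$, $n\geq2$, be bounded domains and let $\D$ be the unit
disc. A {\sl complex geodesic} of $D$ is a holomorphic map $\varphi:\D\to D$
which is isometric for the Kobayashi distances. A biholomorphism $D\to G$ sends
complex geodesics to complex geodesics, and one may ask how many of them must
be tested in order to recognize a biholomorphism. The following terminology
comes from \cite{BKZ}.

\begin{definition}
A collection $\mathcal F$ of complex geodesics of $D$ is {\sl complete} if
their images cover $D$. The triple $(D,G,\mathcal F)$ has the {\sl slice
rigidity property} if biholomorphisms are the only holomorphic maps $F:D\to G$
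for which every $F\circ\varphi$, $\varphi\in\mathcal F$, is a complex geodesic
of $G$.
\end{definition}

A domain with $C^2$ boundary is {\sl strongly linearly convex} if, at each
boundary point, the real Hessian of a defining function is positive definite on
the complex tangent space. Strongly convex domains are a special case. The
purpose of this note is to give a short proof of the main theorem of Bracci,
Kosi\'nski and Zwonek \cite{BKZ}:

\begin{theorem}\label{main}
Suppose that $D,G\subset\C^n$ are bounded strongly linearly convex domains with
smooth boundary, and that $\mathcal F$ is a complete collection of complex
geodesics of $D$. If some point $p\in\overline D$ lies in
$\overline{\varphi(\D)}$ for every $\varphi\in\mathcal F$, then
$(D,G,\mathcal F)$ has the slice rigidity property.
\end{theorem}

The case $p\in D$ is easy. It belongs to the classical theory of maps which are
isometric at one point, see Vigu\'e \cite{Vi}, Patrizio \cite{Pa} and Graham
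\cite{Gr}. For $p\in\partial D$, the proof in \cite{BKZ} first treats the ball,
by means of regularity and extension theorems for CR maps. It then shows that
$F$ is proper, by scaling both domains to the ball with the help of the
squeezing function and of the stability of stationary discs. It ends with a
theorem of Diederich and Forn\ae ss on proper maps. The same authors later
proved a more general result, for real geodesic rays in strongly pseudoconvex
domains \cite{BKZ2}. That proof also obtains properness by scaling, and it
relies on the ball case of Theorem~\ref{main}.

We use none of these tools. We start from the basic facts on the geodesics of a
single domain, due to Lempert \cite{L1,L2} and to Chang, Hu and Lee \cite{CHL},
on which \cite{BKZ} also rests. To these we add only Montel's theorem and
Parseval's identity.

Here is the idea. Send the complex tangent hyperplane at $p$ to infinity. Then
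$D$ lies between two Siegel domains, and the geodesics through $p$ become
asymptotic to the parallel lines $\C\times\{w\}$, one for each $w\in\C^{n-1}$.
The dilations of the scaling method would merge all these lines into one. We use
imaginary {\sl translations} instead, which keep them apart. A limit of
translates of $F$ then displays the action $w\mapsto h(w)$ of $F$ on the
geodesics, and shows that $h$ is entire. The two Siegel domains force $h$ to
grow linearly in the mean on every line through the origin, so $h$ is an affine
bijection. Thus $F$ is a bijection between two foliations and on each leaf.

The change of coordinates is the classical Cayley transform, and the passage to
the limit is a variant of Pinchuk's scaling method (see \cite{PSS}). Labelling
geodesics by their directions at $p$ is the idea behind the spherical
representations of \cite{L1,CHL}. Bracci and Patrizio \cite{BP} used the
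foliation at a boundary point to characterize biholomorphisms among maps
continuous at that point, and the labels $w\in\C^{n-1}$ appear also in Wang's
study of the pluricomplex Poisson kernel \cite{W}.

It is stated in \cite{BKZ}, with the details left to the reader, that the work
of Huang and Wang \cite{HW} allows one to lower the regularity of the
boundaries. In our approach this affects only one elementary lemma, and in the
last section we prove:

\begin{theorem}\label{C3}
Theorem~\ref{main} remains true when $\partial D$ and $\partial G$ are of class
$C^3$.
\end{theorem}

\section{The proof of Theorem~\ref{main}}

We first state the known facts that we need. Let $D$ be a smooth bounded
strongly linearly convex domain, and let $\nu_x$ be the outer unit normal at
$x\in\partial D$. A {\sl geodesic disc} is the image of a complex geodesic, and
it determines the geodesic up to an automorphism of $\D$. We say that it passes
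{\sl through} $p\in\overline D$ if its closure contains $p$.

\begin{itemize}
\item[(L1)] For $p\in\partial D$, the affine complex tangent hyperplane at $p$
meets $\overline D$ only at $p$.
\item[(L2)] Every complex geodesic $\varphi$ extends to a smooth embedding of
$\oD$ with $\varphi(\partial\D)\subset\partial D$, and
$\langle\varphi'(1),\nu_{\varphi(1)}\rangle$ is real and positive.
\item[(L3)] For $p\in\overline D$, every point of $D\setminus\{p\}$ lies on
exactly one geodesic disc through $p$.
\item[(L4)] Call {\sl direction} of a geodesic disc through $p$ its complex
tangent line at $p$. If $p\in D$, every complex line is the direction of
exactly one such disc. If $p\in\partial D$, the same holds for every complex
line not contained in $T^\C_p\partial D$.
\end{itemize}

For (L1), which is evident for strongly convex domains, see
\cite[Section~2.5]{APS} and \cite{KW}. The other facts are from
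\cite{L1,L2,CHL}; see also \cite[Sections~1 and~3]{HW}, in particular
Theorem~1.1 and Remark~1.2 there.

Now fix $p\in\partial D$ and write $z=(z_1,\hat z)\in\C\times\C^{n-1}$. After a
translation and a unitary map, $p=0$ and $\nu_p=(-1,0,\dots,0)$. By (L1),
$\overline D\setminus\{0\}$ is contained in $\{z_1\neq0\}$. On this set we have
the holomorphic coordinates
\[
(s,w)=\Lambda(z):=\Bigl(\frac1{z_1},\frac{\hat z}{z_1}\Bigr),
\]
which we call {\sl Siegel coordinates at $p$}. For $C>0$ let
\[
S:=\{\Re s>C(1+|w|^2)\},\qquad T:=\{\Re s\geq C^{-1}|w|^2-C\}.
\]
Both sets are invariant under the translations $(s,w)\mapsto(s+iy,w)$,
$y\in\R$.

\begin{lemma}\label{sandwich}
For all large $C$ we have $S\subset\Lambda(D)$ and
$\Lambda(\overline D\setminus\{0\})\subset T$.
\end{lemma}

\begin{proof}
Multiplying by $|z_1|^2$, we see that $\Lambda^{-1}(S)=\{\Re z_1>C|z|^2\}$.
This is a ball of radius $1/(2C)$ internally tangent to $\partial D$ at $0$, so
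it lies in $D$ for large $C$. Likewise, $\Lambda(z)\in T$ means that
\begin{equation}\label{outer}
\Re z_1\geq C^{-1}|\hat z|^2-C|z_1|^2 .
\end{equation}
Near $0$, the domain has a defining function $-\Re z_1+Q(z)+o(|z|^2)$, where
$Q$ is a real quadratic form which is positive definite on $\{z_1=0\}$.
Absorbing the mixed terms of $Q$, we get
$Q(z)+o(|z|^2)\geq C^{-1}|\hat z|^2-C|z_1|^2$ on an open neighborhood $U$ of
$0$, for all large $C$. This gives \eqref{outer} on $\overline D\cap U$. On the
compact set $\overline D\setminus U$ the function $|z_1|$ has a positive lower
bound, so \eqref{outer} holds there too for large $C$.
\end{proof}

We parametrize geodesics by the half-plane $\Ha:=\{\Re\tau>0\}$, through
$\tau=\frac{1+\zeta}{1-\zeta}$. Thus $\varphi(\infty)\in\partial D$ denotes the
point corresponding to $\zeta=1$.

\begin{lemma}\label{asymptote}
Let $C$ be as in Lemma~\ref{sandwich}, and let $\varphi:\Ha\to D$ be a complex
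geodesic with $\varphi(\infty)=p$. Let $\C(1,w)$ be its direction at $p$. Then
there are $\lambda>0$ and $a\in\C$ such that $(a,w)\in T\setminus S$ and
\[
\Lambda(\varphi(\tau))=(\lambda\tau+a,\,w)+o(1)
\qquad\text{as }\tau\to\infty\text{ in }\overline\Ha .
\]
\end{lemma}

\begin{proof}
In the variable $\zeta$, write $\varphi(\zeta)=(1-\zeta)u(\zeta)$. By (L2), $u$
is smooth on $\oD$ and $u_1(1)>0$. Hence
$\hat\varphi/\varphi_1=\hat u/u_1\to w$ as $\zeta\to1$. Let
$\lambda:=1/(2u_1(1))$ and
\begin{equation}\label{error}
E(\zeta):=\frac1{\varphi_1(\zeta)}-\lambda\frac{1+\zeta}{1-\zeta}
=\frac{1/u_1(\zeta)-\lambda(1+\zeta)}{1-\zeta}.
\end{equation}
The last numerator is holomorphic, smooth up to the boundary and zero at $1$.
So $E$ has a limit $a$ at $1$, which proves the expansion.

For $y\in\R$ the point $\varphi(iy)$ lies in $\partial D\setminus\{p\}$. By
Lemma~\ref{sandwich}, $\Lambda(\varphi(iy))-(i\lambda y,0)$ belongs to the
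closed set $T\setminus S$, and so does its limit $(a,w)$ as $y\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $F:D\to G$ be a holomorphic map which sends every element of $\mathcal F$
to a complex geodesic. By completeness and (L3), every geodesic disc through
$p$ is the image of an element of $\mathcal F$. So $F$ maps each of these discs
isometrically onto a geodesic disc of $G$.

\medskip
{\sl Step 1.} It suffices to find $q\in\overline G$, with $q=F(p)$ if $p\in D$
and $q\in\partial G$ otherwise, such that $\Delta\mapsto F(\Delta)$ is a
bijection from the geodesic discs through $p$ onto those through $q$.

\smallskip
Indeed, by (L3), the sets $\Delta\setminus\{p\}$ partition $D\setminus\{p\}$
and the sets $F(\Delta)\setminus\{q\}$ then partition $G\setminus\{q\}$. Since
$F$ maps each piece bijectively onto the corresponding piece, $F$ is bijective,
hence biholomorphic.

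\medskip
{\sl Step 2.} The theorem holds if $p\in D$.

\smallskip
By (L4), every non-zero vector is a multiple of $\varphi'(0)$ for some complex
geodesic $\varphi:\D\to D$ with $\varphi(0)=p$. By (L2),
$dF_p(\varphi'(0))=(F\circ\varphi)'(0)\neq0$. So $dF_p$ is invertible, $F$ acts
bijectively on directions, and (L4) and Step~1 apply.

\medskip
From now on $p\in\partial D$, and we use Siegel coordinates at $p$ on $D$,
omitting $\Lambda$ from the notation. By (L4), the geodesic discs through $p$
are labelled by their directions $\C(1,w)$, $w\in\C^{n-1}$. By
Lemma~\ref{asymptote} and a dilation of $\Ha$, they have parametrizations
\begin{equation}\label{phi}
\varphi_w(\tau)=(\tau+a(w),\,w)+o(1),\qquad (a(w),w)\in T\setminus S.
\end{equation}
No regularity with respect to $w$ is needed. Let $\psi_w:=F\circ\varphi_w$ and
$q:=\psi_0(\infty)\in\partial G$. On $G$ we use Siegel coordinates at $q$, and
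we take the same $C$ for both domains. Let $\lambda>0$ be the number given by
Lemma~\ref{asymptote} for $\psi_0$.

\medskip
{\sl Step 3.} For every $w$ we have $\psi_w(\infty)=q$ and
\begin{equation}\label{psi}
\psi_w(\tau)=(\lambda\tau+b(w),\,h(w))+o(1),\qquad
(b(w),h(w))\in T\setminus S,
\end{equation}
where $h$ and $k:=b-\lambda a$ are holomorphic on $\C^{n-1}$.

\smallskip
For $y\in\R$ consider the holomorphic maps
\[
F_y=(f_y,g_y):S\to T,\qquad F_y(s,w):=F(s+iy,w)-(i\lambda y,0).
\]
Given $(s,w)\in S$, let $\tau:=s-a(w)$. Then $\Re\tau>0$, because
$(a(w),w)\notin S$. By \eqref{phi}, the points
$x_y:=\varphi_w(\tau+iy)-(iy,0)$ converge to $(s,w)$ as $y\to+\infty$, and for
large $y$
\begin{equation}\label{key}
F_y(x_y)=\psi_w(\tau+iy)-(i\lambda y,0).
\end{equation}

For $w=0$ the right-hand side converges, by the choice of $\lambda$. Hence no
sequence $f_{y_j}$ with $y_j\to+\infty$ tends to $\infty$ locally uniformly.
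Since $\Re f_y\geq-C$ and $|g_y|^2\leq C(\Re f_y+C)$, Montel's theorem gives a
sequence $y_j\to+\infty$ such that $F_{y_j}$ converges locally uniformly to a
holomorphic map $H:S\to\C^n$.

Now let $(s,w)\in S$ be arbitrary. By \eqref{key},
\begin{equation}\label{limit}
\psi_w(\tau+iy_j)-(i\lambda y_j,0)\longrightarrow H(s,w).
\end{equation}
In particular $\psi_w(\tau+iy_j)$ is unbounded. Every point of
$\overline G\setminus\{q\}$ has finite Siegel coordinates, so
$\psi_w(\infty)=q$. Lemma~\ref{asymptote} then gives \eqref{psi} with some
$\lambda_w>0$ in place of $\lambda$, and \eqref{limit} forces
$\lambda_w=\lambda$. Inserting \eqref{psi} into \eqref{limit}, we obtain
\[
H(s,w)=(\lambda s+k(w),\,h(w)).
\]
As $H$ is holomorphic and $S$ projects onto $\C^{n-1}$, Step~3 follows.

\medskip
{\sl Step 4.} The map $h$ is an affine bijection of $\C^{n-1}$.

\smallskip
We have $\Re b=\lambda\Re a+\Re k$. Since $(a(w),w)$ and $(b(w),h(w))$ lie in
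$T\setminus S$, this yields
\begin{align}
C^{-1}|h(w)|^2-C&\leq\lambda C(1+|w|^2)+\Re k(w),\label{up}\\
C(1+|h(w)|^2)&\geq\lambda(C^{-1}|w|^2-C)+\Re k(w).\label{down}
\end{align}
Expand $h=\sum_{m\geq0}h_m$ in homogeneous polynomials, fix a unit vector $v$,
and average both inequalities over the circle $w=re^{i\theta}v$. The mean of
$\Re k$ is the constant $\Re k(0)$, and the mean of $|h|^2$ is
\[
M(r)=\sum_{m\geq0}|h_m(v)|^2r^{2m}.
\]
By \eqref{up}, $M(r)=O(r^2)$ as $r\to\infty$, so $h_m(v)=0$ for $m\geq2$. By
\eqref{down}, $M$ is unbounded, so $h_1(v)\neq0$. Since $v$ is arbitrary,
$h=h(0)+h_1$ with $h_1$ linear and invertible.

\medskip
By Step~3, $F$ sends the disc through $p$ with direction $\C(1,w)$ onto the
disc through $q$ with direction $\C(1,h(w))$. By Step~4 and (L4) this
correspondence is bijective, and Step~1 completes the proof.
\end{proof}

\section{The proof of Theorem~\ref{C3}}

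For $C^3$ boundaries, (L1)--(L4) still hold, except that complex geodesics are
only known to be of class $C^{1,\alpha}$ on $\oD$, $0<\alpha<1$; see \cite{HW}.
More regularity than this was used once, to show that the function $E$ in
\eqref{error} has a limit at $1$. So we only have to prove this again.

\begin{proof}[Proof of Theorem~\ref{C3}]
We keep the notation of the proof of Lemma~\ref{asymptote}. Now
$u(\zeta)=-\int_0^1\varphi'(1+t(\zeta-1))\,dt$ belongs to $C^\alpha(\oD)$, and
$u_1$ has no zeros on $\oD$ by (L1) and (L2). By \eqref{error},
$E(\zeta)=O(|1-\zeta|^{\alpha-1})$, so $E$ is in the Hardy space $H^1$. On
$\partial\D\setminus\{1\}$ we have $\Re E=\Re\varphi_1/|\varphi_1|^2$.

Near $0$, the boundary of $D$ is a graph $\Re z_1=\rho(x)$, where
$x=(\Im z_1,\hat z)$ and $\rho$ is a $C^3$ function with $\rho(0)=0$ and
$d\rho_0=0$. By Taylor's formula, $\rho(x)=B_x(x,x)$, where $B_x$ is a real
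bilinear form of class $C^1$ in $x$. Let $x(\theta)$ be the value of $x$ at
$\varphi(e^{i\theta})$. For small $\theta\neq0$,
\[
\Re E(e^{i\theta})=
\frac{B_{x(\theta)}\bigl(x(\theta)/\theta,\;x(\theta)/\theta\bigr)}
{|\varphi_1(e^{i\theta})/\theta|^2}.
\]
The map $\varphi(e^{i\theta})/\theta=\theta^{-1}(1-e^{i\theta})u(e^{i\theta})$
is of class $C^\alpha$ near $\theta=0$, and its first component does not vanish
there. Hence $\Re E$ extends to a $C^\alpha$ function on $\partial\D$.

An $H^1$ function is, up to an imaginary constant, the Schwarz integral of the
real part of its boundary values. By Privalov's theorem, the Schwarz integral
of a $C^\alpha$ function is continuous on $\oD$ (see \cite[Chapters~3
and~5]{Du}). Therefore $E$ has a limit at $1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APS} M. Andersson, M. Passare, R. Sigurdsson, {\sl Complex convexity
and analytic functionals}. Progress in Mathematics 225, Birkh\"auser, 2004.

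\bibitem{BKZ} F. Bracci, \L. Kosi\'nski, W. Zwonek, {\sl Slice rigidity
property of holomorphic maps Kobayashi-isometrically preserving complex
geodesics}. J. Geom. Anal. 31 (2021); arXiv:2012.13701.

\bibitem{BKZ2} F. Bracci, \L. Kosi\'nski, W. Zwonek, {\sl Holomorphic maps
acting as Kobayashi isometries on a family of geodesics}. arXiv:2311.10705.

\bibitem{BP} F. Bracci, G. Patrizio, {\sl Monge-Amp\`ere foliations with
singularities at the boundary of strongly convex domains}. Math. Ann. 332
(2005), 499--522.

\bibitem{CHL} C.-H. Chang, M.-C. Hu, H.-P. Lee, {\sl Extremal analytic discs
with prescribed boundary data}. Trans. Amer. Math. Soc. 310 (1988), 355--369.

\bibitem{Du} P. L. Duren, {\sl Theory of $H^p$ spaces}. Academic Press, 1970.

\bibitem{Gr} I. Graham, {\sl Holomorphic mappings into strictly convex domains
which are Kobayashi isometries at one point}. Proc. Amer. Math. Soc. 105
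(1989), 917--921.

\bibitem{HW} X. Huang, X. Wang, {\sl Complex geodesics and complex
Monge-Amp\`ere equations with boundary singularity}. Math. Ann. 382 (2022);
arXiv:2002.00400.

\bibitem{KW} \L. Kosi\'nski, T. Warszawski, {\sl Lempert theorem for strongly
linearly convex domains}. Ann. Polon. Math. 107 (2013), 167--216.

\bibitem{L1} L. Lempert, {\sl La m\'etrique de Kobayashi et la repr\'esentation
des domaines sur la boule}. Bull. Soc. Math. France 109 (1981), 427--474.

\bibitem{L2} L. Lempert, {\sl Intrinsic distances and holomorphic retracts}.
Complex analysis and applications '81 (Varna, 1981), Bulgarian Academy of
Sciences, Sofia, 1984, 341--364.

\bibitem{Pa} G. Patrizio, {\sl On holomorphic maps between domains in $\C^n$}.
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 13 (1986), 267--279.

\bibitem{PSS} S. Pinchuk, R. Shafikov, A. Sukhov, {\sl Some aspects of
holomorphic mappings: a survey}. Proc. Steklov Inst. Math. 298 (2017),
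212--247.

\bibitem{Vi} J.-P. Vigu\'e, {\sl Caract\'erisation des automorphismes
analytiques d'un domaine convexe born\'e}. C. R. Acad. Sci. Paris S\'er. I
Math. 299 (1984), 101--104.

\bibitem{W} X. Wang, {\sl On the pluricomplex Poisson kernel and the associated
complex Monge--Amp\`ere equation}. arXiv:2609.15572.

\end{thebibliography}

\end{document}
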